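\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fF}{\mathbf{F}}
\newcommand{\fK}{\mathbf{K}}
\newcommand{\fN}{\mathbf{N}}
\DeclareMathOperator{\pt}{pt}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Countable homogeneous Steiner systems avoiding specified subsystems and configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

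\begin{document}
\maketitle

\begin{abstract}
Horsley and Webb showed that the finite Steiner triple systems avoiding a good class of subsystems form an amalgamation class. We extend this to Steiner systems of every strength and block size, allow finitely many dense configurations to be forbidden as well, and determine exactly when amalgamation then holds. In particular, the finite $g$-sparse Steiner triple systems form an amalgamation class if and only if $g\leq 9$, which confirms a suggestion of Horsley and Webb about anti-Pasch systems. For every $g$ there are nevertheless uncountably many countable homogeneous locally finite $g$-sparse systems. The main tool is an embedding theorem: a finite partial Steiner system can be completed, at every admissible order above a polynomial bound, without creating a nontrivial proper subsystem or a small dense configuration.
\end{abstract}

\section{Introduction}

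Fix integers $k>t\geq 2$. A \emph{partial Steiner system}, or \emph{partial system}, is a pair $(U,\A)$ in which $\A$ is a set of $k$-subsets (\emph{blocks}) of a set $U$ of \emph{points}, and no $t$ points lie in two blocks. Its \emph{order} is $|U|$. It is \emph{complete}, and is called a \emph{system}, if any $t$ points lie in a block. Steiner triple systems are the case $(t,k)=(2,3)$. An integer $v$ is \emph{admissible} if $\binom{k-i}{t-i}$ divides $\binom{v-i}{t-i}$ for $0\leq i<t$.

We say that $(U',\A')$ is \emph{embedded} in $(U,\A)$ if $U'\subseteq U$ and $\A'\subseteq\A$. If $(U',\A')$ is also complete, it is a \emph{subsystem}, and we often identify it with its point set. A system is \emph{nontrivial} if its order exceeds $k$, and \emph{subsystem-free} if all its proper subsystems are trivial. A countable system is \emph{locally finite} if each finite set of points lies in a finite subsystem. Such a system is \emph{homogeneous} if each isomorphism between finite subsystems extends to an automorphism.

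A nonempty class $\fK$ of finite systems, closed under isomorphism and subsystems, is an \emph{amalgamation class} if it has the following property. Whenever $f_1$ and $f_2$ are isomorphisms from a system $A$, possibly empty, onto subsystems of $B_1,B_2\in\fK$, there are isomorphisms $f'_1$ and $f'_2$ from $B_1$ and $B_2$ onto subsystems of a single member of $\fK$ with $f'_1f_1=f'_2f_2$. By Fra\"{\i}ss\'e's theorem (see~\cite{Hodges}), these are exactly the classes of finite subsystems of countable homogeneous locally finite systems. Each class determines the corresponding system, its \emph{Fra\"{\i}ss\'e limit}, up to isomorphism.

A \emph{configuration} is a finite partial system in which every point lies in a block. We identify it with its set of blocks. Given a class $\fF$ of configurations, a partial system is \emph{$\fF$-free} if no copy of a member of $\fF$ is embedded in it. Horsley and Webb~\cite{HW} call a class $\fF$ of finite nontrivial Steiner triple systems \emph{good} if some finite $\fF$-free system has no copy in any member of $\fF$. Their main theorem is that the finite $\fF$-free Steiner triple systems then form an amalgamation class. They raise the problem of forbidding incomplete configurations, and name the anti-Pasch systems and the Hall triple systems as possible amalgamation classes.

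To state our extension of their theorem, write $\pt(\S)$ for the union of a finite set $\S$ of blocks, and put
\[\delta(\S/Z)=|\pt(\S)\setminus Z|-(k-t)|\S|,\qquad \delta(\S)=\delta(\S/\emptyset).\]
A single block has $\delta=t$. We need three definitions.
\begin{itemize}
\item A configuration $\F$ is \emph{dense} if it is connected, $|\F|\geq2$, $\delta(\F)\leq t$, and $\delta(\F)<\delta(\S)$ for each $\S\subsetneq\F$ with $|\S|\geq2$.
\item A configuration \emph{splits} if its points can be divided into disjoint sets $Z,Z_1,Z_2$, with $Z_1$ and $Z_2$ nonempty, so that no block meets both $Z_1$ and $Z_2$, and each block with at least $t$ points in $Z$ lies in $Z$.
\item A class $\fF$ of configurations is \emph{fair} if it has finitely many incomplete members up to isomorphism, and there is a finite $\fF$-free partial system $P^*$ such that, for infinitely many admissible $v$, no complete member of $\fF$ of order $v$ contains a copy of $P^*$.
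\end{itemize}
A member of $\fF$ is \emph{minimal} if it contains no copy of a member with fewer blocks.

\begin{theorem}\label{T:main}
Let $k>t\geq2$ and let $\fF$ be a fair class of dense configurations. The finite $\fF$-free systems form an amalgamation class if and only if no minimal member of $\fF$ splits. In that case the Fra\"{\i}ss\'e limit is a countably infinite homogeneous locally finite system that contains a copy of every finite $\fF$-free partial system.
\end{theorem}

Finite nontrivial systems are dense (see Lemma~\ref{L:count}) and do not split, and good classes are fair. So Theorem~\ref{T:main} contains the theorem of Horsley and Webb. It also applies to every finite class of dense configurations, with $P^*$ empty. In Section~\ref{S:concl} we show that the Hall triple systems do not form an amalgamation class, and deduce that neither `fair' nor `dense' can be omitted.

A partial system is \emph{$g$-sparse} if $\delta(\S)>t$ for every set $\S$ of its blocks with $2\leq|\S|\leq g$. The $4$-sparse Steiner triple systems are the anti-Pasch systems.

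\begin{corollary}\label{C:nine}
For $g\geq4$, the finite $g$-sparse Steiner triple systems form an amalgamation class if and only if $g\leq9$.
\end{corollary}

Beyond this threshold we can still find amalgamation classes inside the class of $g$-sparse systems.

\begin{theorem}\label{T:sparse}
For all $k>t\geq2$ and $g\geq2$ there are, up to isomorphism, exactly $2^{\aleph_0}$ countably infinite homogeneous locally finite systems that are $g$-sparse.
\end{theorem}

Horsley and Webb also ask whether the countable homogeneous locally finite Steiner triple systems can be classified. We do not obtain a classification, but the next result shows how much one would have to encompass.

\begin{theorem}\label{T:groups}
Let $k>t\geq 2$, let $S_0$ be a finite nontrivial subsystem-free system, and let $\Gamma$ be the automorphism group of a countable structure, acting transitively on its domain $\Omega$. There is a countably infinite homogeneous locally finite system $S$, and a map $\lambda$ from the set of copies of $S_0$ in $S$ onto $\Omega$, such that $\operatorname{Aut}(S)$ permutes the fibres of $\lambda$ and induces exactly $\Gamma$ on $\Omega$.
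\end{theorem}

All of these results follow from one embedding theorem.

\begin{theorem}\label{T:embed}
For all $k>t\geq2$ and $g\geq2$ there is a constant $C$ with the following property. If $(U,\A)$ is a partial system of finite order $u$ and $v\geq(u+2)^C$ is admissible, then $(U,\A)$ is embedded in a system $(V,\A\cup\B)$ of order $v$, where $\A\cap\B=\emptyset$, such that
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item every nontrivial proper subsystem of $(V,\A\cup\B)$ is a subsystem of $(U,\A)$;
\item $\delta(\S/U)\geq0$ for each $\S\subseteq\B$ with $|\S|\leq g$;
\item $\delta(\S)>t$ for each $\S\subseteq\A\cup\B$ with $2\leq|\S|\leq g$ and $|\S\cap\A|\leq1$.
\end{enumerate}
\end{theorem}

We call a finite system satisfying (E1)--(E3) a \emph{$g$-generic completion} of $(U,\A)$. It contains no new dense configuration with at most $g$ blocks (Lemma~\ref{L:nonew}), and so it is $g$-sparse if $(U,\A)$ is. The embedding theorem of~\cite{HW} gives (E1) for triple systems, by a construction whose order is at least exponential in $u^2$.

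Section~\ref{S:homog} describes the setting and earlier work. In Section~\ref{S:deduce} we derive the other results from Theorem~\ref{T:embed}. Section~\ref{S:prelim} collects the tools for that theorem, and Section~\ref{S:proof} proves it.

\section{Homogeneity and Steiner systems}\label{S:homog}

In~\cite{HW} a Steiner triple system is treated as a quasigroup, so that its substructures are its subsystems. For general $t$ and $k$ the same effect is obtained from the set-valued function that sends $t$ distinct points to the block through them. Fra\"{\i}ss\'e's theorem holds for such structures with its usual proof; see Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{EHN} for this formalism.

Barbina and Casanovas~\cite{BC} study the Fra\"{\i}ss\'e limit of all finite Steiner triple systems. The function $\delta$ is a predimension of the kind introduced by Hrushovski and applied to Steiner systems by Baldwin and Paolini~\cite{BP}. The proof of Theorem~\ref{T:sparse} uses a bounded form of Hrushovski's notion of a self-sufficient substructure. Chicot, Grannell, Griggs and Webb~\cite{CGGW}, and later Baldwin~\cite{Baldwin}, constructed infinite Steiner triple systems that are $g$-sparse for all $g$ at once. Such systems cannot be locally finite, since finite nontrivial systems are dense.

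In the finite setting, Doyen~\cite{Doyen} constructed subsystem-free Steiner triple systems of all admissible orders. The existence of systems for general $t$ and $k$ is due to Keevash~\cite{Keevash}; see also~\cite{GKLO}. Kwan, Sah, Sawhney and Simkin~\cite{KSSS} proved that $g$-sparse triple systems exist for all large admissible orders, and Delcourt and Postle~\cite{DPgirth} did so for all $t$ and $k$. With $U=\emptyset$, Theorem~\ref{T:embed} shows that these systems can also be taken to be subsystem-free. Lesgourgues and Postle~\cite{LP} recently proved the analogue of this special case for Latin squares, along with a completion theorem for partial Latin squares of high girth that satisfy certain regularity conditions. For amalgamation we need to complete partial systems that themselves contain dense configurations and subsystems.

Our proof of Theorem~\ref{T:embed} quotes three theorems of Delcourt and Postle. It follows their scheme~\cite{DPgirth} of a reserve, an absorber, randomly sparsified girth boosters and a matching that avoids conflicts. As in~\cite{LP}, small, medium and large subsystems are excluded by different arguments. We select the boosters and the ordinary blocks in a single matching, and we exclude large subsystems by a further gadget that forces a prescribed point into the subsystem generated by $t+1$ others.

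\section{Proofs of main results from Theorem~\ref{T:embed}}\label{S:deduce}

For disjoint sets of blocks $\S$ and $\S'$ we have
\begin{equation}\label{E:add}
\delta(\S'\cup\S/Z)=\delta(\S'/Z)+\delta\big(\S/(Z\cup\pt(\S'))\big).
\end{equation}
Any two blocks of a partial system have $\delta>t$. Call a configuration \emph{critical} if it is minimal subject to having at least two blocks and $\delta\leq t$. Critical configurations are dense, and a partial system is $g$-sparse exactly when it contains no critical configuration with at most $g$ blocks.

If two partial systems intersect in a common subsystem, their union is a partial system, their \emph{free amalgam}. Any two points of a nontrivial system lie in a block, so a nontrivial subsystem of a free amalgam is a subsystem of one of its two sides.

\begin{lemma}\label{L:count}
Let $(T,\T)$ be a finite nontrivial system and let $Z\subsetneq T$.
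\begin{enumerate}[label=\textup{(\alph*)}]
\item At least $|T\setminus Z|$ blocks meet $T\setminus Z$, and more than $|T\setminus Z|$ do so if $Z\neq\emptyset$. Consequently $\T$ is dense.
\item If $x\in T\setminus Z$ and at most one $t$-subset of $Z$ lies in a block through $x$, then $|Z|\leq|T\setminus Z|+t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each point $x$ is missed by some block: take $t-1$ other points of a block through $x$ and join them to a point outside that block. Joining $x$ to the $(t-1)$-subsets of a block that misses it gives $\binom{k}{t-1}\geq k$ distinct blocks through $x$. The bounds in (a) follow by counting incidences, since some block meets both $Z$ and $T\setminus Z$ when $Z\neq\emptyset$. They give $\delta(\T)\leq0$, and $\delta(\T)-\delta(\S)=\delta((\T\setminus\S)/\pt(\S))<0$ for $\emptyset\neq\S\subsetneq\T$.

For (b), assume $|Z|\geq t$ and fix a $(t-2)$-subset $Y$ of $Z$. The blocks containing $Y\cup\{x\}$ partition the remaining points into parts of size $k-t+1\geq2$. At most one pair of points of $Z$ lies within a part. So all but at most two points of $Z\setminus Y$ lie in distinct parts that meet $T\setminus Z$.
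\end{proof}

\begin{lemma}\label{L:nonew}
Let $(V,\A\cup\B)$ be a $g$-generic completion of $(U,\A)$. Let $\C$ be a possibly empty set of further blocks, each meeting $V$ in fewer than $t$ points, all of them in $U$. Then no dense configuration $\F\subseteq\A\cup\B\cup\C$ with $|\F|\leq g$ contains a block of $\B$.
\end{lemma}

\begin{proof}
Suppose that $\S=\F\cap\B$ is nonempty and let $\S'=\F\setminus\S$. If $|\S'|\geq2$, then \eqref{E:add} and (E2) give $\delta(\F)\geq\delta(\S')+\delta(\S/U)\geq\delta(\S')$. If $\S'$ is a single block of $\C$, then $\delta(\F)>\delta(\S)\geq t$ by (E3). In the remaining cases (E3) gives $\delta(\F)>t$ directly. Each conclusion contradicts the density of $\F$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:main} from Theorem~\ref{T:embed}}}]
Let $\fK$ be the class of finite $\fF$-free systems, let $P^*$ witness that $\fF$ is fair, and let $g\geq 2$ bound the number of blocks in an incomplete member of $\fF$. Suppose that $P$ is a finite $\fF$-free partial system containing a copy of $P^*$. By Lemma~\ref{L:nonew} and (E1), a copy of a member of $\fF$ in a $g$-generic completion of $P$ can only be the whole completion. So $P$ has $g$-generic completions in $\fK$ of infinitely many orders. Members of $\fF$ are connected, so adding a disjoint copy of $P^*$ preserves being $\fF$-free. Hence every finite $\fF$-free partial system is embedded in arbitrarily large members of $\fK$. This gives the last assertion of the theorem.

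Suppose that no minimal member of $\fF$ splits. Consider a free amalgam of $B_1,B_2\in\fK$ over a common subsystem $A$. If it is not $\fF$-free, it contains a copy of a minimal member of $\fF$. This copy has points in both $B_1\setminus A$ and $B_2\setminus A$, so its intersections with $A$, $B_1\setminus A$ and $B_2\setminus A$ split it, a contradiction. Thus the free amalgam is embedded in a member of $\fK$, and $\fK$ is an amalgamation class.

Conversely, suppose that $Z,Z_1,Z_2$ split a minimal member $\F$ of $\fF$. Let $\F_0$ be the set of its blocks inside $Z$, and let $\F_i$ be the set of those meeting $Z_i$, for $i=1,2$. By minimality each $\F_0\cup\F_i$ is $\fF$-free. Let $A\in\fK$ be a $g$-generic completion of the disjoint union of $(Z,\F_0)$ and $P^*$, of order greater than $|Z|+k$ and disjoint from $Z_1\cup Z_2$. Form a partial system $P_i$ by adding to $A$ the points of $Z_i$ and the blocks of $\F_i$.

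No block of $P_i$ meets both $Z_i$ and $A\setminus Z$. Also, by (E2), the blocks of $A$ inside $Z$ are those of $\F_0$. So each nontrivial subsystem of $P_i$ lies in $A$ or has all its blocks in $\F_0\cup\F_i$, and $P_i$ contains no complete member of $\fF$. By Lemma~\ref{L:nonew} with $\C=\F_i$, an incomplete member in $P_i$ would lie in $\F_0\cup\F_i$ or in $P^*$. Thus $P_i$ is $\fF$-free.

Choose $g$-generic completions $B_1,B_2\in\fK$ of $P_1,P_2$ with different orders. By (E1) and our description of the subsystems of $P_i$, the system $A$ is a maximal proper subsystem of $B_i$. In any amalgam of $B_1$ and $B_2$ over $A$, their images intersect in a subsystem containing $A$. If the intersection were larger than $A$ it would equal both images, which is impossible. So it equals $A$, and the amalgam contains a copy of $\F$. Hence $\fK$ is not an amalgamation class.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Corollary~\ref{C:nine} from Theorem~\ref{T:main}}}]
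Take $\fF$ to consist of the critical configurations with at most $g$ blocks. All of them are minimal, so it suffices to show that the smallest critical configuration that splits has ten blocks.

Let $Z,Z_1,Z_2$ split a critical configuration $\F$, and let $\F_i$ be the set of blocks meeting $Z_i$. Each of these has at least two points in $Z_i$, so $|\F_i|\leq\binom{|Z_i|}{2}$. If $\F\setminus\F_1$ were a single block, we would have $\delta(\F)\geq\delta(\F_1)+1\geq3$. So it has at least two blocks, and
\[2\geq\delta(\F)\geq\delta(\F\setminus\F_1)+|Z_1|-|\F_1|\geq3+|Z_1|-|\F_1|.\]
Thus $|Z_1|<|\F_1|\leq\binom{|Z_1|}{2}$, which forces $|Z_1|\geq 4$ and $|\F_1|\geq5$. Likewise $|\F_2|\geq5$.

Now consider the ten blocks
\[\{a,p_i,q_i\},\ \{a,r_i,s_i\},\ \{b,p_i,r_i\},\ \{c,q_i,s_i\},\ \{d,p_i,s_i\}\qquad(i=1,2).\]
They have $\delta=2$ and split with $Z=\{a,b,c,d\}$. View them as the edges of two disjoint copies of $K_4$ minus an edge, properly coloured by $Z$. For any subset, $\delta$ is the number of colours plus the number of vertices minus the number of edges. A proper subset containing one whole copy has $\delta\geq4-1=3$. Any other proper subset has at least as many vertices as edges. If it contains a cycle, it uses at least three colours. If it is a forest with at least two edges, it has at least two colours or at least two components. In all these cases $\delta\geq3$, so the configuration is critical.
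\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:sparse} from Theorem~\ref{T:embed}}}]
Call a finite partial system \emph{tame} if it is $g$-sparse and $\delta(\S/T)\geq0$ whenever $T$ is a subsystem and $\S$ is a set of fewer than $g$ blocks, none inside $T$. For trivial $T$ the second condition follows from the first. Subsystems of tame systems are tame, and so are $g$-sparse subsystem-free systems.

A free amalgam of tame partial systems $B_1$ and $B_2$ over a subsystem $A$ is tame. Indeed, for a set $\S$ of its blocks, let $\S_1$ consist of those in $B_1$. If $|\S\setminus\S_1|<g$, then for any set $T$ of points of $B_1$ we have
\[\delta(\S/T)\geq\delta(\S_1/T)+\delta((\S\setminus\S_1)/A)\geq\delta(\S_1/T).\]
When $3\leq|\S|\leq g$ we may assume $|\S_1|\geq2$ by symmetry, and $T=\emptyset$ gives sparseness. A nontrivial subsystem $T$ may be assumed to lie in $B_1$, which gives the second condition. A $g$-generic completion of a tame partial system is also tame. It is $g$-sparse by Lemma~\ref{L:nonew}, and the second condition follows from (E1), (E2) and \eqref{E:add} in the same way.

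Theorem~\ref{T:embed} with $U=\emptyset$ gives infinitely many isomorphism types of finite nontrivial $g$-sparse subsystem-free systems. For a nonempty set $\fN$ of such types, let $\fK_{\fN}$ be the class of tame systems all of whose nontrivial subsystem-free subsystems have type in $\fN$. Take a free amalgam of two members of $\fK_{\fN}$, add a disjoint system with type in $\fN$, and form a large $g$-generic completion. This is tame and is not subsystem-free, so it lies in $\fK_{\fN}$ by (E1). Thus $\fK_{\fN}$ is an amalgamation class with arbitrarily large members. The finite nontrivial subsystem-free subsystems of its limit have exactly the types in $\fN$. So we obtain $2^{\aleph_0}$ nonisomorphic limits, and there are at most $2^{\aleph_0}$ countable systems in all.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:groups} from Theorem~\ref{T:embed}}}]
We build finite systems $S_0\subsetneq S_1\subsetneq\cdots$, giving each copy $T$ of $S_0$ a label $\lambda(T)\in\Omega$ when it appears. An isomorphism $\varphi$ between subsystems \emph{follows} $\sigma\in\Gamma$ if $\lambda(\varphi T)=\sigma\lambda(T)$ for every copy $T$ of $S_0$ in its domain. We maintain the property that every isomorphism between subsystems of $S_n$ follows some element of $\Gamma$. Label $S_0$ arbitrarily.

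At step $n$ we are given an isomorphism $\varphi$ between subsystems of $S_n$, and an element $\sigma$ that it follows. Extend $\varphi$ to an isomorphism $\psi$ from $S_n$ onto a system $S'_n$ that meets $S_n$ exactly in the image of $\varphi$. Put $\lambda(\psi T)=\sigma\lambda(T)$, which agrees with the existing labels. Through each point of $S_n\cup S'_n$ attach two subsystem-free systems on otherwise new points, with all their orders distinct and greater than that of $S_n$. Let $S_{n+1}$ be a completion satisfying (E1). Its nontrivial proper subsystems are the attached systems and subsystems of $S_n$ or $S'_n$, so all copies of $S_0$ are labelled. An automorphism of $S_{n+1}$ preserves each attached system, so it fixes $S_n\cup S'_n$ pointwise and follows the identity. Any other isomorphism whose domain contains a copy of $S_0$ is obtained from one inside $S_n$ by composing with $\psi$ and $\psi^{-1}$ as necessary. So the property is maintained.

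There are countably many choices of an index $m$, an isomorphism $\varphi$ between subsystems of $S_m$, and the restriction to the labels used in $S_m$ of an element that $\varphi$ follows. Treat each choice at some step $n\geq m$, and let $S=\bigcup_n S_n$. Then an isomorphism between finite subsystems that follows $\sigma$ extends to any sufficiently large $S_m$ while still following $\sigma$, and the same applies to its inverse and $\sigma^{-1}$. By back and forth it extends to an automorphism following $\sigma$. Hence $S$ is homogeneous. Starting from the empty map, we see that every $\sigma\in\Gamma$ is followed by an automorphism, and so $\lambda$ is onto by transitivity. Conversely, each automorphism of $S$ follows an element of $\Gamma$ on each $S_m$. It therefore induces a permutation of $\Omega$ that agrees on each finite set with an element of $\Gamma$, and such a permutation belongs to $\Gamma$.
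\end{proof}

\section{Preliminaries for the proof of Theorem~\ref{T:embed}}\label{S:prelim}

A \emph{$t$-graph} is a set $G$ of $t$-subsets of a point set. We write $\Delta(G)$ for the largest number of its members containing a $(t-1)$-set. It is \emph{divisible} if, for $0\leq i<t$, the number of its members containing any given $i$-set is a multiple of $\binom{k-i}{t-i}$. For a set $\S$ of $k$-sets, $\partial\S$ is the $t$-graph of all $t$-subsets of its members. If $\S$ is the block set of a partial system, then $\partial\S$ is divisible.

We use the following three results of Delcourt and Postle.

\begin{theorem}[{\cite[Theorem 1.6]{DPgirth}}]\label{T:girth}
For each $g$ there is a $g$-sparse system of every sufficiently large admissible order.
\end{theorem}

\begin{theorem}[Refined omni-absorber theorem~\cite{DPabs}]\label{T:absorber}
There are $C_0,\varepsilon>0$, depending only on $t$ and $k$, such that the following holds. Let $G$ be a $t$-graph on $n$ points in which every $(t-1)$-set lies in at least $(1-\varepsilon)n$ members, and let $X\subseteq G$ satisfy $\Delta(X)\leq n/C_0$. Then there are $Y\subseteq G\setminus X$ and a set $\Q$ of $k$-sets with $\partial\Q\subseteq X\cup Y$ such that
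\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Delta(Y)\leq C_0\max\{\Delta(X),n^{1-1/t}\log n\}$, and each $t$-set lies in at most $C_0$ members of $\Q$;
\item for each divisible $L\subseteq X$, some $\Q_L\subseteq\Q$ is the block set of a partial system with $\partial\Q_L=L\cup Y$.
\end{enumerate}
\end{theorem}

The third result is the theorem on forbidden submatchings with reserves from~\cite{DPmatch}. We state a special case of the form given in \cite[Theorem 2.10]{DPgirth}, with $\beta=1/4$.

\begin{theorem}\label{T:matching}
For all $r,\ell\geq2$ there is an $\alpha\in(0,1)$ such that the following holds for all sufficiently large $d$. Let $H_1$ and $H_2$ be $r$-uniform hypergraphs whose vertex sets intersect in $N$, where each edge of $H_2$ has exactly one vertex in $N$. Let certain matchings of $H_1\cup H_2$, with sizes between $2$ and $\ell$, be designated as conflicts. Suppose that
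\begin{enumerate}[label=\textup{(M\arabic*)}]
\item each vertex of $N$ has degree between $d-d^{3/4}$ and $d$ in $H_1$ and degree at least $d^{1-\alpha}$ in $H_2$, and each other vertex has degree at most $d$;
\item any two vertices lie in at most $d^{3/4}$ edges of $H_1\cup H_2$;
\item each edge lies in at most $\alpha d^{j-1}\log d$ conflicts of size $j$ for $2\leq j\leq\ell$, and in at most $d^{3/4}$ conflicts of size $2$, and any two edges lie in at most $d^{3/4}$ conflicts.
\end{enumerate}
Then $H_1\cup H_2$ has a matching that covers $N$ and contains no conflict.
\end{theorem}

Besides Chernoff's inequality, we use the sunflower lemma~\cite{ER}: a family of more than $j!(q-1)^j$ sets of size $j$ contains $q$ sets whose pairwise intersections all coincide. We also use the following observation of Erd\H{o}s and Tetali~\cite{ET}, which is a union bound.

\begin{lemma}\label{L:disjoint}
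Retain the elements of a finite set independently at random, and call a subset retained if all its elements are. If the expected number of retained members of a family of subsets is at most $\mu$, then the probability that $q$ pairwise disjoint members are retained is at most $\mu^q/q!\leq(e\mu/q)^q$.
\end{lemma}

Fix $g\geq2$. A \emph{gadget} consists of a finite point set $W$, a \emph{root} $R\subsetneq W$, and one or two partial systems on $W$, its \emph{states}, such that
\begin{enumerate}[label=(G\arabic*)]
\item each state is $g$-sparse, and $\delta(\S/R)\geq0$ for each set $\S$ of at most $g$ blocks of a state;
\item some set of at most $2k$ points meets every block of every state;
\item among the $t$-sets not contained in $R$, all states cover the same ones.
\end{enumerate}
The $t$-sets covered in (G3) form the \emph{footprint} of the gadget. Our first gadget is a girth booster in the sense of~\cite{DPgirth}, where boosters are also built by iterating a basic trade. We give a construction because we need (G2), whose bound does not depend on $g$.

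\begin{lemma}\label{L:booster}
There is a gadget, the \emph{booster}, with $|R|=k$ and two states, \emph{off} and \emph{on}, such that the off state covers no $t$-subset of $R$ and the on state covers all of them.
\end{lemma}

\begin{proof}
Take distinct points $x_1,\ldots,x_k,y_1,\ldots,y_k$. Let $b_i=\{y_1,\ldots,y_i,x_{i+1},\ldots,x_k\}$ for $0\leq i\leq k$, and let $R=b_0$. For $1\leq i\leq k$, use Theorem~\ref{T:girth} to take a $(g+1)$-sparse system that has $b_{i-1}$ as a block and has point set $W_i=b_{i-1}\cup b_i\cup J_i$, where $J_1,\ldots,J_k$ are disjoint sets of new points. Let $\T_i$ be the set of its blocks containing exactly one of $x_i$ and $y_i$, and let $\T'_i$ be the image of $\T_i$ under the transposition $(x_i\;y_i)$. The transposition fixes all other blocks, so $\partial\T_i=\partial\T'_i$. Also $b_{i-1}\in\T_i$ and $b_i\in\T'_i$. The off and on states are, respectively,
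\[\bigcup_{i=1}^k\big(\T_i\setminus\{b_{i-1}\}\big)\qquad\text{and}\qquad\{b_k\}\cup\bigcup_{i=1}^k\big(\T'_i\setminus\{b_i\}\big).\]
For the moment we regard these unions as formally disjoint.

Let $\S$ be a nonempty set of at most $g$ blocks of the off state, with part $\S_i$ in $\T_i\setminus\{b_{i-1}\}$. If $\S_i\neq\emptyset$, then $\delta(\S_i/b_{i-1})=\delta(\S_i\cup\{b_{i-1}\})-t\geq1$. The set $W_i\setminus b_{i-1}$ is disjoint from $R\cup W_1\cup\cdots\cup W_{i-1}$. So, when the nonempty parts are added in increasing order of $i$, each raises both $\delta(\cdot)$ and $\delta(\cdot/R)$ by at least $1$. The first has $\delta\geq t$, with strict inequality unless it is a single block. Hence $\delta(\S/R)\geq1$, and $\delta(\S)>t$ if $|\S|\geq2$. In particular, each block of the off state has fewer than $t$ points in $R$.

In the on state we similarly have $\delta(\S_i/b_i)\geq1$ for each nonempty part $\S_i\subseteq\T'_i\setminus\{b_i\}$, and $W_i\setminus b_i=J_i\cup\{x_i\}$ is disjoint from $b_k\cup W_{i+1}\cup\cdots\cup W_k$. Taking $b_k$ first, if it is present, and then the parts in decreasing order of $i$, we get $\delta(\S)>t$ if $|\S|\geq2$. Moreover $\S_i$ has at least $(k-t)|\S_i|$ points in $J_i$, and $b_k$ is disjoint from $R$ and from every $J_i$. So $\delta(\S/R)\geq0$.

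The case $|\S|=2$ shows that two blocks of a state share fewer than $t$ points. Thus the unions are disjoint, both states are partial systems, and (G1) holds. The points $x_i$ and $y_i$ give (G2). Summing the equations $\partial\T_i=\partial\T'_i$ shows that the on state covers exactly the $t$-sets covered by the off state and the $t$-subsets of $b_0$.
\end{proof}

\begin{lemma}\label{L:wire}
There is a gadget, the \emph{wire}, with root $\{z_1,\ldots,z_{t+2}\}$ and one state, which covers exactly two $t$-subsets of the root. In any system containing this state, each subsystem containing $z_1,\ldots,z_{t+1}$ also contains $z_{t+2}$.
\end{lemma}

\begin{proof}
Let $Z=\{z_1,\ldots,z_t\}$, and let $Z_i$ be $Z\setminus\{z_1\}$ for odd $i$ and $Z\setminus\{z_2\}$ for even $i$. Put $y_0=z_{t+1}$ and $y_{g+1}=z_{t+2}$, and let $y_1,\ldots,y_g$ be new points. For $1\leq i\leq g+1$, the $i$th block consists of $Z_i\cup\{y_{i-1},y_i\}$ and $k-t-1$ new points of its own. A subsystem containing $Z$ and $y_{i-1}$ contains $y_i$, which gives the last assertion. Only the first and last blocks have $t$ points in the root, and $Z$ meets every block.

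Suppose that the indices of a set $\S$ of blocks form $h$ maximal runs of consecutive integers. Then $\delta(\S)=h+|\pt(\S)\cap Z|$. If $|\S|\geq2$, then $h\geq2$ or $Z\subseteq\pt(\S)$, so $\delta(\S)>t$. Also $\delta(\S/R)=h-|\pt(\S)\cap\{y_0,y_{g+1}\}|$, which is nonnegative if $|\S|\leq g$.
\end{proof}

\section{Proof of Theorem~\ref{T:embed}}\label{S:proof}

Let $c=(3t)^{-t}\binom{k}{t}^{-1}$. Increasing $g$ strengthens the theorem, so we assume that $g>2k/c$. Fix a booster and a wire for this $g$. Let $K\geq\binom{k}{t}$ bound their numbers of points, the numbers of blocks in their states, and the sizes of their footprints. Put
\[m_0=\lceil6K/c\rceil,\qquad\ell=g+m_0^k,\qquad r=K+2,\qquad\gamma=\frac{1}{100k\ell},\]
and take $\alpha$ from Theorem~\ref{T:matching}. Let $V\supseteq U$ have admissible size $n$ and put $D=n^\gamma$. It suffices to find the required system on $V$ when $u\leq D$ and $n$ is large in terms of $t$, $k$ and $g$. Asymptotic notation refers to $n\to\infty$, with bounds depending only on $t$, $k$ and $g$.

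\medskip\noindent\textbf{Step 1: roots.}
We first find a set $\I$ of $(t+2)$-tuples of distinct points of $V\setminus U$ such that two tuples share fewer than $t$ points, each point is in $O(n^{1/2})$ tuples, and
\begin{enumerate}[label=(I)]
\item each $T\subseteq V$ with $n^{1-3\gamma}\leq|T|\leq2n/3$ contains the first $t+1$ entries, but not the last entry, of some tuple in $\I$.
\end{enumerate}
Select each tuple independently with probability $n^{-t-1/2}$. For a given $T$, the expected number of selected tuples as in (I) is $\Omega(n^{3/2-3\gamma(t+1)})$. By Chernoff's inequality and a union bound, with probability $1-o(1)$ every such $T$ has at least $n^{1.4}$ of them, and every point is in $O(n^{1/2})$ selected tuples. The expected number of pairs of selected tuples sharing at least $t$ points is $O(n^{t+4}n^{-2t-1})=O(n)$. With probability $1-o(1)$ there are at most $n^{1.1}$ such pairs, and deleting their members gives $\I$.

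Each tuple in $\I$ will be the root of a wire. Let $G$ consist of all $t$-subsets of $V$ except those in $\partial\A$ and the two $t$-subsets of each tuple that its wire will cover. The complement of $G$ has $\Delta=O(n^{1/2})$. Let $p=D^{-\alpha/(2K^2)}$. By selecting the members of $G$ independently with probability $p$ and applying Chernoff's inequality, we obtain $X\subseteq G$ such that $\Delta(X)\leq2pn$ and
\begin{enumerate}[label=(X)]
\item for any family of at most $K$ sets of size $t-1$, at least $p^Kn/2$ points extend every set in the family to a member of $X$.
\end{enumerate}
Take $Y$ and $\Q$ from Theorem~\ref{T:absorber}, and let $G'=G\setminus(X\cup Y)$. The complement of $G'$ has $\Delta=o(n)$. Each member of $\Q$, ordered arbitrarily, will be the root of a booster. We call the members of $\I\cup\Q$ \emph{roots}. A set of $i$ points lies in $o(n^{t-i})$ roots if $i<t$, and in $O(1)$ roots if $i\geq t$.

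\medskip\noindent\textbf{Step 2: pieces and weights.}
A \emph{gadget piece} is a root together with an injection of the non-root points of its gadget into the points of $V\setminus U$ outside that root. It inherits a point set, states and a footprint from the gadget. An \emph{ordinary piece} is a $k$-subset $b$ of $V$. It has no root, its only state is $\{b\}$, and its footprint is $\partial\{b\}$. We require of every piece that
\begin{enumerate}[label=(P)]
\item a set of $t+1$ of its points is not contained in $U$ or in any root, unless it is contained in the root of the piece itself.
\end{enumerate}
A piece is \emph{main} if its footprint lies in $G'$. A \emph{reserve} piece is a gadget piece whose footprint lies in $X$, or an ordinary piece with one $t$-subset in $G'$ and all the others in $X$. We discard pieces that are neither main nor reserve.

We can build pieces by starting from a root or a member of $G'$ and adding one point at a time. At each stage, (P) and the avoidance of $U$ and of used points exclude $O(u+1)=o(p^Kn)$ choices. So a root whose gadget has $s$ non-root points has $(1-o(1))n^s$ main pieces and, by (X), $\Omega(p^{K^2}n^s)$ reserve pieces. Similarly each member of $G'$ lies in $(1-o(1))\binom{n}{k-t}$ main ordinary pieces and in $\Omega(p^{K^2}n^{k-t})$ reserve ordinary pieces.

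Give the main pieces at each root equal weights summing to $1$. Give each reserve gadget piece weight $n^{-s}$, with $s$ as above, and each reserve ordinary piece weight $\frac12\binom{n}{k-t}^{-1}$. Given $i$ points and $j$ further points, the gadget pieces having the former as root points and the latter as non-root points have total weight
\begin{equation}\label{E:gadget}
o(n^{t-i-j})\ \text{ if } i<t,\qquad O(n^{-j})\ \text{ if } i\geq t.
\end{equation}
In particular, the gadget pieces with a given $t$-set in their footprint have total weight $o(1)$.

We now weight the main ordinary pieces so that, for each $f\in G'$, the main pieces with $f$ in their footprint have total weight exactly $1$. The argument is that of the boost lemma in~\cite{GKLO}. First give each the weight $\binom{n}{k-t}^{-1}$, so that the total at $f$ is $1-\eta_f$, where $\eta_f=o(1)$ uniformly. Call a $(k+t)$-set \emph{clean} if all its $k$-subsets are main ordinary pieces. Counting as above, each $f\in G'$ lies in $n_f=(1-o(1))\binom nk$ clean sets. The inclusion matrix of $t$-subsets against $k$-subsets of a $(k+t)$-set is invertible~\cite{Gottlieb}. So for each clean $J\supseteq f$ there is a function $\psi_{f,J}=O(1)$ on the $k$-subsets of $J$ whose sum over those containing a $t$-set $f'$ is $1$ if $f'=f$ and $0$ otherwise. Add $\sum_{f,J}(\eta_f/n_f)\psi_{f,J}$ to the weights. This makes every total equal to $1$. Each $k$-set is affected by $O(n^t)$ terms of size $o(n^{-k})$, so its weight is now $(1+o(1))\binom{n}{k-t}^{-1}$.

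The weights have two further properties.
\begin{enumerate}[label=(W\arabic*)]
\item The pieces that contain $t+1$ given points, not all of them as root points, have total weight $O(1/n)$.
\item If $\S$ is a nonempty set of at most $g$ $k$-sets, the pieces with $\S$ contained in one of their states have total weight $O(n^{-(k-t)|\S|})$.
\end{enumerate}
Both are immediate for ordinary pieces, and follow from \eqref{E:gadget} for gadget pieces. For (W2), note that if $\pt(\S)$ has $i$ root points and $j$ other points, then (G1) gives both $j\geq(k-t)|\S|$ and $i+j-t\geq(k-t)|\S|$.

\medskip\noindent\textbf{Step 3: two random hypergraphs.}
Retain each piece independently with probability $D$ times its weight. Let $N=\I\cup\Q\cup G'$. Represent a piece by an edge of size $r$ whose vertices are the members of its footprint, its root if it has one, and dummy vertices used by no other piece. The retained main pieces give a hypergraph $H_1$ on $N$ and their dummy vertices. The retained reserve pieces give a hypergraph $H_2$ on $N\cup X$ and their dummy vertices, and each edge of $H_2$ has exactly one vertex in $N$.

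A vertex of $N$ has expected degree exactly $D$ in $H_1$, and $\Omega(p^{K^2}D)=\Omega(D^{1-\alpha/2})$ in $H_2$. A vertex of $X$ has expected degree at most $(\frac12+o(1))D$. By Chernoff's inequality, (M1) holds for $d=D+D^{2/3}$ with probability $1-o(1)$.

Two vertices of $N\cup X$ lie in $O(D/n)$ edges in expectation. For two $t$-sets this follows from (W1). For a root and a $t$-set it holds because each member of a footprint contains a non-root point. Applying Lemma~\ref{L:disjoint} to single pieces, with $q$ a large constant, we see that with probability $1-o(1)$ any two vertices lie in $O(1)$ edges. This gives (M2).

We also claim that, with probability $1-o(1)$,
\begin{enumerate}[label=(T)]
\item for each $T\subseteq V$ of size $m$, where $m_0<m\leq n^{1-3\gamma}$, fewer than $cm^t/K$ retained pieces have a state with a block inside $T$.
\end{enumerate}
By (W2), the expected number of such pieces is $\mu=O(Dm^kn^{t-k})=O(Dm^{t+1}/n)$. For $q=\lceil cm^t/K\rceil\geq6m$ we have $e\mu/q=O(Dm/n)$, which is at most $(m/n)^{1/2}$ because $m/n\leq D^{-3}$. By Lemma~\ref{L:disjoint}, (T) fails with probability at most $\sum_m(en/m)^m(m/n)^{3m}=o(1)$.

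\medskip\noindent\textbf{Step 4: conflicts.}
Let $\S$ be a nonempty set of $k$-sets, disjoint from $\A$, such that $(V,\A\cup\S)$ is a partial system. Call $\S$ \emph{bad} if
\begin{enumerate}[label=(\roman*)]
\item $|\S|\geq2$ and $\delta(\S)\leq t$; or
\item $\delta(\S/a)\leq0$ for some $a\in\A$; or
\item $\delta(\S/U)<0$.
\end{enumerate}
No state of a piece contains a bad set of at most $g$ blocks. Type (i) is excluded by (G1). Type (ii) is then excluded because a piece has fewer than $t$ points in any $a\in\A$: wires avoid $U$, boosters meet $U$ only in their roots, and all $t$-subsets of a booster root or an ordinary piece lie in $G$. Type (iii) is excluded by (G1) for gadget pieces and by (P) for ordinary pieces.

An \emph{obstruction} is a minimal bad set with at most $\ell$ blocks. A set of $j\geq2$ pieces is a \emph{threat} if some obstruction can be partitioned into $j$ nonempty parts of size at most $g$, one in a state of each piece. The \emph{conflicts} are the threats that consist of retained pieces and form matchings. For a set $E$ of pieces with $1\leq|E|<j\leq\ell$, an \emph{extension} of $(E,j)$ is a set $E^*\setminus E$, where $E^*\supseteq E$ is a threat of size $j$. Let $\mu(E,j)$ be the expected number of retained extensions. We claim that
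\begin{equation}\label{E:mu}
\mu(E,j)=O(D^{j-1}),\qquad\text{and}\qquad\mu(E,j)\leq n^{-1/2}\ \text{ if }|E|\geq2\text{ or }j=2.
\end{equation}

Write the obstruction as $\S=\S'\cup\S''$, where $\S'$ is the union of the parts assigned to $E$ and $\S''$ consists of the other $h$ blocks. There are $O(1)$ choices of $\S'$ and $h$. By (W2), each choice of $\S''$ then contributes $O(D^{j-1}n^{-(k-t)h})$ to $\mu(E,j)$. Let $Z$ be $\emptyset$, $a$ or $U$ according as $\S$ has type (i), (ii) or (iii). By \eqref{E:add}, the number of points of $\S''$ outside $Z\cup\pt(\S')$ is
\[(k-t)h+\delta(\S/Z)-\delta(\S'/Z).\]
Since $\S'$ is nonempty and not bad, this is at most $(k-t)h-1$, except when $\S$ has type (i) and $|\S'|=1$. Outside the exceptional case there are therefore $O((u+1)^{k\ell}n^{(k-t)h-1})$ choices of $\S''$, and these contribute $O(D^{(k+1)\ell}/n)=o(n^{-1/2})$. In the exceptional case we have $|E|=1$ and $Z=\emptyset$. There are then $O(n^{(k-t)h})$ choices of $\S''$, and these contribute $O(D^{j-1})$.

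It remains to improve this last bound when $j=2$. Let $\S'=\{b\}$. A bad set of type (i) has at least three blocks, so $|\S''|\geq2$ and $\delta(\S'')>t\geq\delta(\S)$. By \eqref{E:add}, some $t+1$ points of $b$ lie in $\pt(\S'')$, and hence in the second piece. By (G1) they are not all root points of the first piece, so by (P) they do not lie together in any root. Now (W1) bounds the contribution by $O(D/n)$. This proves \eqref{E:mu}.

There are $n^{O(1)}$ pairs $(E,j)$. By \eqref{E:mu} and Lemma~\ref{L:disjoint}, there is a constant $q\geq2$ such that the following hold with probability $1-o(1)$. Every family of pairwise disjoint retained extensions of a pair $(E,j)$ has size $O(D^{j-1})$, and it has size less than $q$ if $|E|\geq2$ or $j=2$. Assume that this is so.

If $|E|\geq2$ or $j=2$, then $(E,j)$ has $O(1)$ retained extensions. Otherwise the sunflower lemma gives $q$ of them with a common pairwise intersection $E_0$, and removing $E_0$ gives $q$ disjoint retained extensions of $(E\cup E_0,j)$. In particular, each edge lies in $O(1)$ conflicts of size $2$, and any two edges lie in $O(1)$ conflicts. Now let $|E|=1$ and $j\geq3$. Every retained extension of $(E,j)$ contains one of the $O(D^{j-1})$ pieces used by a maximal disjoint family of them. Each of these pieces lies in $O(1)$ retained extensions, by the case $|E|=2$. So each edge lies in $O(D^{j-1})$ conflicts of size $j$, and (M3) holds.

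\medskip\noindent\textbf{Step 5: the completion.}
Fix an outcome satisfying (M1)--(M3) and (T), and take a matching $M$ from Theorem~\ref{T:matching}. It has exactly one piece at each root, and the footprints of its pieces partition $G'$ together with a subset of $X$. Put all boosters of $M$ in the off state. The blocks of the pieces of $M$, together with $\A$, then form a partial system whose uncovered $t$-sets are $L\cup Y$ for some $L\subseteq X$. Since $n$ is admissible, $L\cup Y$ is divisible. So is $Y=\partial\Q_\emptyset$, and hence so is $L$. Changing the boosters rooted at members of $\Q_L$ to the on state gives a complete system $(V,\A\cup\B)$.

The set $\B$ is partitioned into states of the pieces of $M$, and
\begin{enumerate}[label=(B)]
\item $\B$ contains no bad set of at most $\ell$ blocks that takes at most $g$ blocks from each piece.
\end{enumerate}
Indeed, such a set would contain an obstruction. This cannot lie in a single piece, so it would give a conflict in $M$. Properties (E2) and (E3) are special cases of (B).

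\medskip\noindent\textbf{Step 6: subsystems.}
Suppose that $T$ is a nontrivial proper subsystem, of order $m$, that is not a subsystem of $(U,\A)$. By (E2), each block of $\B$ has at most $t$ points in $U$, so there is a point $x\in T\setminus U$. Again by (E2), at most one block through $x$ has $t$ points in $U$. Lemma~\ref{L:count}(b) gives $|T\setminus U|\geq(m-t)/2$. If $m\geq3t$, then $|T\setminus U|\geq m/3\geq t$, and so the number of blocks of $\B$ inside $T$ is at least
\begin{equation}\label{E:many}
\binom{|T\setminus U|}{t}\binom{k}{t}^{-1}\geq cm^t.
\end{equation}

\noindent\textbf{Case 1.} Suppose that $m>n^{1-3\gamma}$. Applying Lemma~\ref{L:count}(b) to the whole system with $Z=T$ gives $m\leq(n+t)/2\leq2n/3$. The wire rooted at the tuple given by (I) now contradicts Lemma~\ref{L:wire}.

\smallskip\noindent\textbf{Case 2.} Suppose that $m_0<m\leq n^{1-3\gamma}$. A state has at most $K$ blocks, so by \eqref{E:many} at least $cm^t/K$ pieces of $M$ have a block inside $T$. This contradicts (T).

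\smallskip\noindent\textbf{Case 3.} Suppose that $m\leq m_0$, so that $T$ has at most $\ell$ blocks. By Lemma~\ref{L:count}(a), the blocks of $T$ meeting $T\setminus U$ form a bad set, of type (iii) if $T$ meets $U$ and of type (i) otherwise. By (B), some piece of $M$ must contribute more than $g$ blocks to $T$. By (G2), no piece contributes more than $2km^{t-1}$. Thus $2km^{t-1}>g>2k/c$, which implies $m\geq3t$.

From each piece choose $g$ of the blocks it contributes to $T$, or all of them if there are fewer. This is a proportion at least $g/(2km^{t-1})$ of its contribution. By \eqref{E:many} we have chosen at least $cgm/(2k)>m$ blocks in all. They form a bad set of type (iii), contradicting (B).

\smallskip
Hence (E1) holds, and Theorem~\ref{T:embed} is proved.\qed

\section{Concluding remarks}\label{S:concl}

The second candidate for an amalgamation class named in~\cite{HW} shows the limits of Theorem~\ref{T:main}. In a Steiner triple system, let $x\circ y$ be the third point of the block through distinct points $x$ and $y$, and let $x\circ x=x$. The system is a \emph{Hall triple system} if each map $x\mapsto a\circ x$ is an automorphism. The following argument adapts the familiar obstruction to amalgamating finite $p$-groups.

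\begin{proposition}\label{P:hall}
The finite Hall triple systems do not form an amalgamation class.
\end{proposition}

\begin{proof}
We use these standard facts~\cite{Beneteau,Bruck}. For any point $o$ of a Hall triple system, the operation $x+y=o\circ(x\circ y)$ defines a commutative Moufang loop of exponent $3$ with identity $o$, in which $x\circ y=-(x+y)$. Finite loops of this kind are centrally nilpotent. There is a Hall triple system $H$ of order $81$ whose loop has nilpotency class exactly $2$.

Take an associator $z=(a,x,y)\neq o$ in $H$. Then $z$ is central and $a$ is not, so they generate an elementary abelian group of order $9$. This is a subsystem, with an automorphism that fixes $o$ and exchanges $a$ and $z$. Suppose that two copies of $H$ could be amalgamated along this automorphism in a finite Hall triple system. In its loop we would have $z=(a,x,y)$ and $a=(z,x',y')$ for some $x'$ and $y'$. Then $a$ and $z$ would lie in every term of the lower central series, contradicting nilpotency.
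\end{proof}

Taking $\fF$ to be the class of all finite Steiner triple systems that are not Hall triple systems, we see that fairness cannot be omitted from Theorem~\ref{T:main}. Density cannot be omitted either. The Hall triple systems are exactly those that avoid the Pasch configuration and the configuration
\[\{a,x_1,x'_1\},\ \{a,x_2,x'_2\},\ \{a,x_3,x'_3\},\ \{x_1,x_2,x_3\},\ \{x'_1,x'_2,y\},\]
these being the two ways in which $x\mapsto a\circ x$ can fail to map a block to a block~\cite{KMPS}. The Pasch configuration does not split, by the proof of Corollary~\ref{C:nine}. In a splitting of the second configuration, one of $Z_1,Z_2$ would meet at most two blocks. There would then be a block with two points of degree one, or two intersecting blocks with one each, and neither occurs. This configuration has $\delta=3$, so the criterion of Theorem~\ref{T:main} can already fail when $\delta=t+1$ is allowed. We do not know a criterion for arbitrary finite classes of configurations.

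The order in Theorem~\ref{T:embed} cannot be made linear in $u$, because (E2) forces $v\geq\binom ut$ when $\A=\emptyset$. This objection does not apply to (E1) alone. Bryant and Horsley~\cite{BH} proved that a partial Steiner triple system of order $u$ can be completed at every admissible order $v\geq2u+1$, which suggests the following question.

\begin{question}
For large $u$, does every partial Steiner triple system of order $u$ have a completion satisfying \textup{(E1)} of each admissible order $v\geq2u+1$?
\end{question}

\end{document}
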